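\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem*{mainagain}{Theorem \ref{thm:main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Schub}{\mathfrak{S}}
\newcommand{\Groth}{\mathfrak{G}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\perm}{perm}

\title{Inclusion-exclusion on Schubert polynomials via divided differences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05E05}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of M\'esz\'aros and Tanjaya: if a permutation avoids $1432$ and $1423$, then certain alternating sums of the Schubert polynomials of its patterns have nonnegative coefficients. The proof consists of one induction and one substitution, and it uses nothing about Schubert polynomials beyond their definition by divided differences. The same argument applies to Grothendieck polynomials.
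\end{abstract}

\maketitle

\section{Introduction}

The Schubert polynomials $\Schub_w$ of Lascoux and Sch\"utzenberger \cite{LS} are indexed by permutations, and many of their properties are governed by permutation patterns. Patterns decide when all coefficients of $\Schub_w$ are $0$ or $1$ \cite{FMS} and when $\Schub_w$ factors over the columns of its Rothe diagram \cite{FG}. They also give lower bounds for the sum of its coefficients \cite{Gao,Weigandt}. We write $u\le v$ when $u$ is a subword of $v$, not necessarily consecutive and possibly empty. For a word $v$ with distinct letters, $|v|$ is its length and $\perm(v)\in S_{|v|}$ is the permutation whose letters are ordered like those of $v$. A permutation $w$ \emph{avoids} $\pi$ if no $v\le w$ has $\perm(v)=\pi$.

\subsection{Alternating sums of Schubert polynomials.}
Our purpose is to give a simple, self-contained proof of the main theorem of \cite{MT}:

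\begin{theorem}[M\'esz\'aros--Tanjaya {\cite[Theorem 1.2]{MT}}]\label{thm:main}
Suppose that $w\in S_n$ avoids $1432$ and $1423$. For every $u\le w$, the polynomial
\begin{equation}\label{eq:sum}
\sum_{u\le v\le w}(-1)^{|w|-|v|}\,M_{w,v}\,\Schub_{\perm(v)}(\bx_{w^{-1}(v)})
\end{equation}
lies in $\Z_{\ge0}[x_1,\dots,x_n]$.
\end{theorem}

Here $\bx_{w^{-1}(v)}$ lists the variables indexed by the positions of $v$ in $w$, and the monomial $M_{w,v}$ records the boxes of the Rothe diagram that are lost in passing from $w$ to $v$. Section \ref{sec:background} has the precise definitions.

The idea of the proof is that all the summands of \eqref{eq:sum} are, up to sign, specializations of one polynomial $P_w(\bx;\bt)$ whose coefficients are visibly nonnegative. Deleting the letter in position $i$ amounts to setting $t_i=0$, and keeping it amounts to setting $t_i=1$. The alternating sum then just selects some of the terms of $P_w$. For instance,
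\begin{equation}\label{eq:1342}
P_{1342}=x_2x_3+t_1t_2t_4^2\,x_1x_3+t_1t_3t_4^2\,x_1x_2 .
\end{equation}
The subword $u=42$ omits positions $1$ and $2$. The sum \eqref{eq:sum} selects the terms divisible by $t_1t_2$, and so it equals $x_1x_3$.

\subsection{Earlier proofs and principal specializations.}
The proof in \cite{MT} has three layers. The first is the theorem of Kra\'skiewicz and Pragacz \cite{KP} that $\Schub_w$ is the dual character of a flagged Weyl module. The second is a formula of Fan and Guo \cite{FG} for $\Schub_w$ as a sum over diagrams, which they deduce from \cite{KP} by showing that certain products of minors are linearly independent; see \cite{HMS,LPS} for generalizations in the same setting. The third consists of two bijections between sets of diagrams, followed by inclusion-exclusion on the resulting sets. Below, the first two layers are replaced by an elementary induction (Lemma \ref{lem:product}), and the bijections are replaced by a substitution. None of these earlier results is assumed.

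Setting every $x_i=1$ in Theorem \ref{thm:main} gives
\begin{equation}\label{eq:special}
\sum_{u\le v\le w}(-1)^{|w|-|v|}\,\Schub_{\perm(v)}(\one)\ge0 .
\end{equation}
This inequality was conjectured for all $w$ by Gao \cite{Gao} when $u$ is empty, and by M\'esz\'aros and Tanjaya \cite{MT} for arbitrary $u$. Dennin \cite{Dennin} used bumpless pipe dreams to prove Gao's conjecture for $1243$ avoiding permutations. Bai, Gu, Guo and Liu \cite{BGGL} proved \eqref{eq:special} for all $1423$ avoiding permutations, which gives a second proof of the case treated in \cite{MT}. Their argument rests on the pipe dream formula and on the bijectivity of an algorithm that removes pipes. We do not recover these larger classes; the polynomial statement of Theorem \ref{thm:main} is false for $w=1432$ \cite{MT}.

Several of our ingredients have precedents. Lemma \ref{lem:product} is the formula of Fan and Guo written with operators (see Section \ref{sec:FG}), and our use of pattern avoidance is a local form of an observation in their proof of \cite[Theorem 3.2]{FG}. The induction is in the spirit of the orthodontia formulas \cite{Magyar,MSS}. Checking a divided difference recurrence on an ordered product of noncommuting linear factors is a technique of Fomin and Stanley \cite{FS}. The final cancellation of signs is ordinary inclusion-exclusion, as in \cite{MT} and \cite[Proposition 4.3]{CDT}. What we add is the expression for $P_w$ in Definition \ref{def:P}, in which both the recurrence and the deletion of letters become immediate computations.

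\subsection{Extending Theorem \ref{thm:main}.}
A small change in the operators gives the same result for the $\beta$-Grothendieck polynomials $\Groth_w$ of Fomin and Kirillov \cite{FK}:

\begin{theorem}\label{thm:groth}
Suppose that $w\in S_n$ avoids $1432$ and $1423$. For every $u\le w$,
\[
\sum_{u\le v\le w}(-1)^{|w|-|v|}\,M_{w,v}\,\Groth_{\perm(v)}(\bx_{w^{-1}(v)})\in\Z_{\ge0}[\beta,x_1,\dots,x_n].
\]
\end{theorem}

The specialization of Theorem \ref{thm:groth} at $\bx=\one$ is contained in \cite{BGGL}.

\subsection*{Outline of this paper}
Section \ref{sec:background} recalls the definitions. The whole proof of Theorem \ref{thm:main} is in Sections \ref{sec:setup} and \ref{sec:proof}. Section \ref{sec:groth} adapts it to Theorem \ref{thm:groth}, and Section \ref{sec:problems} poses a problem.

\section{Background on Schubert polynomials}\label{sec:background}

\subsection{Divided differences.}
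For a polynomial $f$, let $s_kf$ be the result of exchanging $x_k$ and $x_{k+1}$, and put
\[
\partial_kf=\frac{f-s_kf}{x_k-x_{k+1}} .
\]
If $g$ is symmetric in $x_k$ and $x_{k+1}$, then $\partial_k(gf)=g\,\partial_kf$. For $w=w_1\cdots w_n\in S_n$, let $ws_k$ be obtained by exchanging $w_k$ and $w_{k+1}$. The \emph{Schubert polynomials} \cite{LS} are defined by
\[
\Schub_{n\cdots21}=x_1^{n-1}x_2^{n-2}\cdots x_{n-1},
\qquad
\Schub_w=\partial_k\Schub_{ws_k}\quad\text{if }w_k<w_{k+1}.
\]
The polynomials $\Groth_w$ are defined in the same way, with $f\mapsto\partial_k\big((1+\beta x_{k+1})f\big)$ in place of $\partial_k$. Both polynomials are $1$ for the empty permutation.

\subsection{Subwords and Rothe diagrams.}
A subword $v\le w$ is determined by its set of positions $V=\{i_1<\dots<i_m\}\subseteq[n]$, and containment of subwords of $w$ is containment of these sets. We put $\bx_{w^{-1}(v)}=(x_{i_1},\dots,x_{i_m})$.

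The \emph{Rothe diagram} of $w$ is $D(w)=\{(i,w_j)\mid i<j,\ w_i>w_j\}$; it has one box for each inversion $(i,j)$. In \cite{MT}, $\widehat{D(w)}_v$ denotes the set of boxes of $D(w)$ whose row is a position of $v$ and whose column is a letter of $v$, and $M_{w,v}$ is the product of the row variables of all other boxes of $D(w)$. The box $(i,w_j)$ lies in $\widehat{D(w)}_v$ exactly when $i,j\in V$, so
\begin{equation}\label{eq:M}
M_{w,v}=\prod_{\substack{i<j,\ w_i>w_j\\ \{i,j\}\not\subseteq V}}x_i .
\end{equation}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

\subsection{Setup for Theorem \ref{thm:main}.}\label{sec:setup}
Let $R=\Z[x_1,\dots,x_n,t_1,\dots,t_n]$. Let $A$ and $B$ be the $R$-linear shift operators on $R[z]$:
\[
A(1)=0,\qquad A(z^{m+1})=z^m,\qquad B(z^m)=z^{m+1}\qquad(m\ge0).
\]
For an $R$-linear operator $X$, let $\br{X}\in R$ be the coefficient of $z^0$ in $X(1)$. This bracket is $R$-linear in $X$, and
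\begin{equation}\label{eq:rules}
AB=1,\qquad \br{1}=1,\qquad \br{XA}=\br{BX}=0 .
\end{equation}

\begin{definition}\label{def:P}
For $w\in S_n$, let
\[
P_w(\bx;\bt)=\prod_{j=1}^n\br{L_{1j}L_{2j}\cdots L_{j-1,j}},
\qquad\text{where}\quad
L_{ij}=\begin{cases}
1+t_it_jx_iA&\text{if }w_i<w_j,\\
x_i+t_it_jB&\text{if }w_i>w_j.
\end{cases}
\]
\end{definition}

Every word in $A$ and $B$ sends $1$ to $0$ or to a power of $z$, so its bracket is $0$ or $1$. Hence \emph{$P_w$ has nonnegative integer coefficients}.

\begin{example}
For $w=1342$ the first three brackets equal $1$. The fourth is
\[
\br{(1+t_1t_4x_1A)(x_2+t_2t_4B)(x_3+t_3t_4B)} .
\]
Only the empty word and the two copies of $AB$ contribute, and they give the three terms of \eqref{eq:1342}.
\end{example}

\subsection{Theorem \ref{thm:main} and its proof.}\label{sec:proof}
We prove the theorem in the following explicit form.

\begin{mainagain}
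Suppose that $w\in S_n$ avoids $1432$ and $1423$, and let $u\le w$ have set of positions $U$. The sum \eqref{eq:sum} is obtained from $P_w$ by keeping the terms divisible by $\prod_{i\notin U}t_i$ and then setting $\bt=\one$. In particular, it lies in $\Z_{\ge0}[x_1,\dots,x_n]$.
\end{mainagain}

Only one lemma is needed.

\begin{lemma}\label{lem:product}
If $w\in S_n$ avoids $1432$ and $1423$, then $\Schub_w=P_w(\bx;\one)$.
\end{lemma}

\begin{proof}
For a letter $c=w_j$, let $F_c(w)$ be the $j$th bracket of $P_w(\bx;\one)$. It contains one operator for each letter $w_i$ to the left of $c$, namely $1+x_iA$ if $w_i<c$ and $x_i+B$ if $w_i>c$. By \eqref{eq:rules},
\begin{equation}\label{eq:min}
F_{w_j}(w)=x_1\cdots x_{j-1}\quad\text{if all letters to the left of $w_j$ exceed $w_j$.}
\end{equation}
This proves the lemma for $w=n\cdots21$. We proceed by downward induction on the number of inversions.

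Let $k$ be the least index with $w_k<w_{k+1}$. Write $a=w_k$, $b=w_{k+1}$, $x=x_k$, $y=x_{k+1}$ and $w'=ws_k$. In both $w$ and $w'$, all letters to the left of $a$ exceed $a$. A subword of $w'$ containing both $b$ and $a$ therefore does not begin with its smallest letter, so it is not an occurrence of $1432$ or $1423$. Every other subword of $w'$ is a subword of $w$. Thus $w'$ avoids both patterns, and $\Schub_{w'}=\prod_cF_c(w')$ by induction.

Call a letter $c$ \emph{special} if $a<c<b$ and $c$ lies to the right of $a$ and $b$. There is at most one special letter, since two of them would form a $1432$ or a $1423$ with $a$ and $b$ in $w$. For the letters that are not special, we compare $F_c(w)$ with $F_c(w')$:
\begin{itemize}
\item By \eqref{eq:min}, $F_a(w)=x_1\cdots x_{k-1}$ and $F_a(w')=xF_a(w)$.
\item We have $F_b(w)=\br{X(1+xA)}=\br{X}=F_b(w')$, where $X$ involves neither $x$ nor $y$.
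\item If $c$ lies to the left of $a$ and $b$, the two brackets are identical and involve neither $x$ nor $y$.
\item If $c$ lies to the right of $a$ and $b$, and $c>b$ or $c<a$, the two brackets are identical. They involve $x$ and $y$ only through $(1+xA)(1+yA)$ or $(x+B)(y+B)$, respectively.
\end{itemize}
Hence the product $G$ of the $F_c(w)$ over the nonspecial letters is symmetric in $x$ and $y$, and the product of the $F_c(w')$ over the same letters is $xG$.

If there is no special letter, then $\Schub_w=\partial_k(xG)=G$, as required. If $c$ is the special letter, then $\Schub_w=G\,\partial_k\big(xF_c(w')\big)$, and
\[
F_c(w')=\br{X(x+B)(1+yA)Y},\qquad F_c(w)=\br{X(1+xA)(y+B)Y}
\]
for operators $X$ and $Y$ involving neither $x$ nor $y$. Therefore
\begin{align*}
\partial_k\big(xF_c(w')\big)
&=\partial_k\big(x^2\br{XY}+x^2y\br{XAY}+x\br{XBY}+xy\br{XBAY}\big)\\
&=(x+y)\br{XY}+xy\br{XAY}+\br{XBY}.
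\end{align*}
Since $AB=1$, we have $(1+xA)(y+B)=(x+y)+xyA+B$. So the last line is $F_c(w)$, and $\Schub_w=G\,F_c(w)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $v\le w$ have set of positions $V$, and let $\one_V\in\{0,1\}^n$ be the indicator vector of $V$. Substitute $\bt=\one_V$ in Definition \ref{def:P}. Each $L_{ij}$ with $\{i,j\}\not\subseteq V$ becomes a scalar: $x_i$ if $w_i>w_j$, and $1$ otherwise. These scalars come out of the brackets, and by \eqref{eq:M} their product is $M_{w,v}$. What remains is Definition \ref{def:P} for $\perm(v)$ at $\bt=\one$, in the variables $x_i$ with $i\in V$. That is,
\begin{equation}\label{eq:delete}
P_w(\bx;\one_V)=M_{w,v}\,P_{\perm(v)}(\bx_{w^{-1}(v)};\one).
\end{equation}
As $\perm(v)$ also avoids $1432$ and $1423$, Lemma \ref{lem:product} shows that the sum \eqref{eq:sum} equals
\[
\sum_{U\subseteq V\subseteq[n]}(-1)^{n-|V|}\,P_w(\bx;\one_V).
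\]
Take a term of $P_w$, and let $J$ be the set of $i$ such that $t_i$ divides it. The term survives the substitution $\bt=\one_V$ exactly when $J\subseteq V$. It is therefore counted with multiplicity
\[
\sum_{U\cup J\subseteq V\subseteq[n]}(-1)^{n-|V|}
=\begin{cases}1&\text{if }U\cup J=[n],\\0&\text{otherwise,}\end{cases}
\]
which is the assertion.
\end{proof}

\subsection{Comparison with the formula of Fan and Guo.}\label{sec:FG}
This subsection only explains the attribution of Lemma \ref{lem:product}. Let $c=w_j$, and let $D_c\subseteq[j-1]$ be the set of rows occupied in column $c$ of $D(w)$. For $C\subseteq[j-1]$, the coefficient of $\prod_{i\in C}x_i$ in $F_c(w)$ is the bracket of a word with an $A$ for each $i\in C\setminus D_c$ and a $B$ for each $i\in D_c\setminus C$, in increasing order of $i$. This bracket is $1$ exactly when the word is a balanced string of parentheses, with $A$ opening and $B$ closing. Equivalently, $|C|=|D_c|$ and $|C\cap[i]|\ge|D_c\cap[i]|$ for all $i$, which is the relation $C\le D_c$ of \cite{FG,MT}. Taking the product over the columns turns Lemma \ref{lem:product} into \cite[Theorem 3.2]{FG}, so we have reproved that theorem along the way.

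\section{Proof of Theorem \ref{thm:groth}}\label{sec:groth}

Adjoin $\beta$ to $R$, and write $\bar x=1+\beta x$ for any variable $x$. We make two changes in Section \ref{sec:setup}:
\[
A(z^{m+1})=z^m+\beta z^{m+1}\quad(m\ge0),
\qquad
L_{ij}=x_i+t_it_j\bar x_iB\quad\text{if }w_i>w_j .
\]
Now $AB=1+\beta B$, and the other identities in \eqref{eq:rules} still hold. Every word in $A$ and $B$ has its bracket in $\Z_{\ge0}[\beta]$, so $P_w$ again has nonnegative coefficients.

\begin{lemma}\label{lem:groth}
With these changes, $\Groth_w=P_w(\bx;\one)$ whenever $w$ avoids $1432$ and $1423$.
\end{lemma}

\begin{proof}
The proof of Lemma \ref{lem:product} applies up to its last paragraph, with $x_i+\bar x_iB$ in place of $x_i+B$. If there is no special letter, then $\Groth_w=\partial_k(\bar yxG)=G$. If $c$ is the special letter, then $\Groth_w=G\,\partial_k\big(\bar yxF_c(w')\big)$, where
\[
F_c(w')=\br{X(x+\bar xB)(1+yA)Y},\qquad F_c(w)=\br{X(1+xA)(y+\bar yB)Y}.
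\]
We compute
\begin{align*}
\partial_k\big(\bar yxF_c(w')\big)
&=\partial_k\big(x^2\bar y\br{XY}+x^2y\bar y\br{XAY}+x\bar x\bar y\br{XBY}+xy\bar x\bar y\br{XBAY}\big)\\
&=(x+y+\beta xy)\br{XY}+xy\br{XAY}+\bar x\bar y\br{XBY}.
\end{align*}
This is $F_c(w)$, because $AB=1+\beta B$ gives $(1+xA)(y+\bar yB)=(x+y+\beta xy)+xyA+\bar x\bar yB$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:groth}]
When $t_it_j=0$, the operator $L_{ij}$ is the same scalar as before, so \eqref{eq:delete} still holds. The proof of Theorem \ref{thm:main} now applies word for word, with Lemma \ref{lem:groth} in place of Lemma \ref{lem:product}.
\end{proof}

\section{Problems}\label{sec:problems}

Neither pattern can be dropped from Theorem \ref{thm:main}. The failure for $1432$ is noted in \cite{MT}, and for $w=1423$ and $u=14$ the sum \eqref{eq:sum} is
\[
(x_1^2+x_1x_2+x_2^2)-2x_2(x_1+x_2)+x_2^2=x_1^2-x_1x_2 .
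\]
Nevertheless, avoiding the two patterns is not necessary for the conclusion. Identity \eqref{eq:delete} holds for every permutation, and it can be used to see this.

\begin{example}
Let $w=13524$. The only subwords containing $1432$ or $1423$ are $1524$ and $w$ itself. We have
\[
\Schub_{1423}=P_{1423}(\bx;\one)-x_1x_2,\qquad
\Schub_w=P_w(\bx;\one)-x_1x_2x_3,\qquad M_{w,1524}=x_2 .
\]
So the polynomials $M_{w,v}\Schub_{\perm(v)}(\bx_{w^{-1}(v)})$ are the specializations at $\bt=\one_V$ of $P_w-t_1t_3t_4t_5\,x_1x_2x_3$, where
\[
P_w=(x_2x_3+t_1t_2t_4^2\,x_1x_3+t_1t_3t_4^2\,x_1x_2)(x_3+t_1t_3t_5^2\,x_1+t_2t_3t_5^2\,x_2).
\]
The term $t_1t_2^2t_3t_4^2t_5^2\,x_1x_2x_3$ of $P_w$ is selected for every $u$, and it compensates for the one negative term. Thus \eqref{eq:sum} has nonnegative coefficients for all $u\le w$.
\end{example}

\begin{problem}
Determine the permutations $w$ for which \eqref{eq:sum} has nonnegative coefficients for every $u\le w$.
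\end{problem}

Since $13524$ contains $1423$, this set of permutations is not closed under taking patterns.

\end{document}
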